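\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\slim}{s-lim}

\title[Scattering in homogeneous Sobolev spaces]{An elementary proof of scattering in homogeneous Sobolev spaces for Schr\"odinger and wave equations with an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mizutani's theorem on the existence of the wave and inverse wave operators in homogeneous Sobolev spaces for the Schr\"odinger and wave equations with an inverse-square potential. The perturbed operator is conjugated to the Laplacian by a function of the generator of dilations, whose symbol is defined by one elementary integral. Changing the Sobolev exponent translates the symbol in the imaginary direction and does not change its limits at infinity, so all exponents and both equations are treated together. No heat kernel bound, smoothing estimate or special function is used. The argument also covers the critical coupling constant. We add a short proof of Mizutani's abstract criterion for wave operators on Sobolev spaces.
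\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the long-time behavior of solutions to
\begin{align*}
i\partial_tu-H_au&=0,\quad u|_{t=0}\in\dot H^s;\\
\partial_t^2v+H_av&=0,\quad (v,\partial_tv)|_{t=0}\in\dot H^s\times\dot H^{s-1},
\end{align*}
where $H_a=-\Delta+a|x|^{-2}$ on $\R^n$, $n\ge3$ and $a\ge a_*:=-(n-2)^2/4$. We write $e^{-itH_a}$ and $S_a(t)$ for the two evolution groups.

The case $s=1$ matters for nonlinear problems. For suitable $n$ and $a$, solutions of the defocusing energy-critical equations approach, in the energy norm, solutions of the above linear equations \cite{KMVZZ,MMZ}. To replace the latter by free solutions, one needs wave operators on the energy space. Radial waves were treated in \cite{MShZ}, and the general result is due to Mizutani.

\begin{theoremA}[{\cite[Theorem 2.2]{Miz}}]
Let $a>a_*$, $\sigma=1+\sqrt{a-a_*}$ and $s_0=\min\{n/2,2,\sigma\}$. If $|s|<s_0$, then $e^{itH_a}e^{-itH_0}$ and $e^{itH_0}e^{-itH_a}$ converge strongly on $\dot H^s$ as $t\to\pm\infty$. If also $s>1-s_0$, then $S_a(-t)S_0(t)$ and $S_0(-t)S_a(t)$ converge strongly on $\dot H^s\times\dot H^{s-1}$.
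\end{theoremA}

The proof in \cite{Miz} interpolates between convergence in $L^2$ and boundedness in a space of higher order. It rests on three substantial results:
\begin{itemize}
\item the equivalence of $\norm{H_a^{s/2}u}_{L^2}$ and $\norm{u}_{\dot H^s}$, derived in \cite{KMVZZ2} from heat kernel bounds;
\item the Kato smoothness of $|x|^{-1}$ for $H_0$ and $H_a$ \cite{KaYa,BKM};
\item the invariance principle, which is needed for the wave equation.
\end{itemize}

Our purpose is to prove Theorem A without these results and without interpolation. Let $\Lambda$ be the generator of dilations and $|D|=(-\Delta)^{1/2}$. We write down a unitary operator $W=m(\Lambda)$, with one symbol $m$ for each degree of spherical harmonics, such that
\[
H_a=WH_0W^{-1},\qquad |D|^sW|D|^{-s}=m(\Lambda-is).
\]
Along a free evolution, $\Lambda$ tends to $\pm\infty$. Since $m(\tau-is)$ is bounded and its limits as $\tau\to\pm\infty$ do not depend on $s$, the theorem follows for all $s$ at once. Besides Plancherel's theorem and spherical harmonics, the proof uses one contour shift, one integration by parts and three classical facts about Fourier integrals. The norm equivalence comes out as a by-product, and the restriction $|s|<2$ disappears.

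Several of the ideas have a history. Conjugation operators built from Hankel transforms were used by Planchon, Stalker and Tahvildar-Zadeh \cite{PST}, and were applied to the comparison of Sobolev norms in \cite{BPST}. Bruneau, Derezi\'nski and Georgescu \cite{BDG} showed that the $L^2$ wave operators on the half-line are explicit functions of $\Lambda$. The closest time-dependent argument is that of Derezi\'nski and Richard \cite{DR}, also in $L^2(0,\infty)$, whose Lemma B.1 is essentially the case $\alpha=2$ of Lemma \ref{lem:free}\,(2) below. Miao, Su and Zheng \cite{MSuZ} proved that the stationary wave operators on $\R^n$ are bounded on Sobolev spaces, and their norm equivalence is not restricted to $|s|<2$. These works rely on Bessel functions and quotients of Gamma functions. Recently, Xiong, Yao and Zhang \cite{XYZ} constructed an intertwiner for $|D|+a|x|^{-1}$ directly from the quadratic form and bounded it on Sobolev spaces by shifting its symbol. Steps 1 and 2 of our proof follow the same pattern, although time-dependent limits are not identified in \cite{XYZ}.

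What we contribute is therefore a simplification. All the properties of the symbol, including the uniformity in the angular momentum, are read off from the integral \eqref{eq:m}. The convergence in $\dot H^s$ is then obtained directly from the shifted symbol.

\subsection*{Organization of the paper}
Theorem A is proved in Subsection \ref{sec:sub}. Subsection \ref{sec:crit} recovers and extends the result of \cite{Miz} for $a=a_*$. Section \ref{sec:abs}, which is independent of the rest, gives a short proof of the abstract criterion of \cite{Miz}. We do not revisit its applications to other potentials.

\subsection*{Notation}
\begin{itemize}
\item $\F$ is the unitary Fourier transform on $\R^n$, and $\widehat g$ is the unitary Fourier transform of a function $g$ on $\R$.
\item For $|s|<n/2$, $\dot H^s$ is the homogeneous Sobolev space with norm $\norm{|D|^su}_{L^2}$. It contains $L^2\cap\dot H^s$ as a dense subspace.
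\item $P_\ell$ is the projection onto the functions whose angular part is a spherical harmonic of degree $\ell$. It commutes with $\F$ and with functions of $|D|$ (see \cite[Chapter IV]{SW}).
\end{itemize}

\section{Wave operators for the inverse-square potential}
\label{sec:main}
Let $n\ge3$ and $a\ge a_*$. The operator $H_a$ is associated with the closure of the form
\[
Q_a(u)=\int\big(|\nabla u|^2+a|x|^{-2}|u|^2\big)dx,\quad u\in C_0^\infty(\R^n).
\]
With $|D_a|=H_a^{1/2}$, the wave group is defined on $D(|D_a|)\times L^2$ by
\[
S_a(t)=\begin{pmatrix}\cos(t|D_a|)&|D_a|^{-1}\sin(t|D_a|)\\-|D_a|\sin(t|D_a|)&\cos(t|D_a|)\end{pmatrix}.
\]
For $\ell=0,1,2,\dots$ we put
\[
\mu_\ell=\ell+\frac{n-2}{2},\qquad \nu_\ell=\sqrt{\mu_\ell^2+a},\qquad \kappa_\ell=\min\{\mu_\ell,\nu_\ell\}.
\]
Note that $\kappa_\ell$ increases with $\ell$ and that $|\mu_\ell-\nu_\ell|\le|a|^{1/2}$. We also set
\[
s_*:=1+\kappa_0=\min\{n/2,\sigma\}.
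\]

Fix an orthonormal basis $(Y_j)$ of real spherical harmonics, $Y_j$ having degree $\ell_j$. The components
\[
u_j(y)=e^{ny/2}\int_{\mathbb S^{n-1}}u(e^y\theta)Y_j(\theta)\,d\theta,\quad y\in\R,
\]
identify $L^2(\R^n)$ unitarily with $\bigoplus_jL^2(\R)$. Under this identification, $|x|$ becomes $e^y$ and $\Lambda=-i(x\cdot\nabla+n/2)$ becomes $D_y=-i\partial_y$. Given a uniformly bounded family $q=(q_\ell)$ of measurable functions on $\R$, we define a bounded operator $q(\Lambda)=\sum_\ell q_\ell(\Lambda)P_\ell$, that is,
\[
(q(\Lambda)u)_j=q_{\ell_j}(D_y)u_j.
\]
Since $\F$ commutes with $P_\ell$ and reverses dilations,
\begin{equation}\label{eq:flip}
\F q(\Lambda)=q(-\Lambda)\F.
\end{equation}

The form $Q_a$ is diagonal in these variables. For $u\in C_0^\infty(\R^n)$ and $w=|x|^{-1}u$, polar coordinates give
\[
\int|\nabla u|^2dx=\sum_j\int_\R\Big(|w_j'-\mu_0w_j|^2+(\mu_{\ell_j}^2-\mu_0^2)|w_j|^2\Big)dy.
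\]
The cross term integrates to zero, so that
\begin{equation}\label{eq:form}
Q_a(u)=\sum_j\int_\R(\tau^2+\nu_{\ell_j}^2)\,|\widehat{w_j}(\tau)|^2d\tau,\qquad w=|x|^{-1}u.
\end{equation}
The case $a=0$ contains Hardy's inequality, and \eqref{eq:form} extends to $u\in H^1$ by density. If $a>a_*$, then $\nu_0>0$ and $Q_a$ is comparable to $Q_0$. Hence the form domain of $H_a$ is $H^1$ in this case.

\subsection{Subcritical case}
\label{sec:sub}
The following statement contains Theorem A, because $s_*\ge s_0$.

\begin{theorem}\label{thm:main}
Let $a>a_*$ and let $(\X,G_a)$ be one of the following pairs:
\begin{itemize}
\item[(i)] $\X=\dot H^s$ and $G_a(t)=e^{-itH_a}$, where $|s|<s_*$;
\item[(ii)] $\X=\dot H^s\times\dot H^{s-1}$ and $G_a(t)=S_a(t)$, where $1-s_*<s<s_*$.
\end{itemize}
Then $G_a(t)$ extends by continuity to a uniformly bounded group on $\X$, and the limits
\[
\slim_{t\to\pm\infty}G_a(-t)G_0(t),\qquad \slim_{t\to\pm\infty}G_0(-t)G_a(t)
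\]
exist on $\X$ and are inverse to each other. In particular, for each $f\in\X$ there are unique $f_\pm\in\X$ with
\[
\lim_{t\to\pm\infty}\norm{G_a(t)f-G_0(t)f_\pm}_\X=0.
\]
\end{theorem}

We need two lemmas. The first one provides the symbol of $W$. For $|\Im z|<1+\kappa_\ell$, let
\begin{equation}\label{eq:m}
m_\ell(z)=e^{ih_\ell(z)},\qquad h_\ell(z)=\int_0^\infty\frac{e^{-\nu_\ell r}-e^{-\mu_\ell r}}{r}\,\frac{\sin zr}{\sinh r}\,dr.
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $a\ge a_*$. The function $m_\ell$ is holomorphic in $|\Im z|<1+\kappa_\ell$, has modulus one on $\R$, and satisfies the following.
\begin{itemize}
\item[(1)] If $b<1+\kappa_{L}$, then $m_\ell$ and $1/m_\ell$ are bounded on $|\Im z|\le b$, uniformly in $\ell\ge L$.
\item[(2)] If $|s|<1+\kappa_\ell$, then $m_\ell(\tau+is)\to e^{\pm i\pi(\mu_\ell-\nu_\ell)/2}$ as $\tau\to\pm\infty$.
\item[(3)] If $\nu_\ell>0$, then $(\tau^2+\nu_\ell^2)\,|m_\ell(\tau-i)|^2=\tau^2+\mu_\ell^2$ for $\tau\in\R$.
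\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $\ell$. The first factor in the integral is
\[
k(r)=\int_\nu^\mu e^{-pr}dp,\qquad |k(r)|\le|a|^{1/2}e^{-\kappa r}.
\]
So the integral converges locally uniformly in the strip, and $h$ is holomorphic there. For $z=\tau+is$,
\begin{align*}
\Im h(z)&=\int_0^\infty k(r)\frac{\sinh sr}{\sinh r}\cos\tau r\,dr,\\
\Re h(z)&=\int_0^\infty k(r)\frac{r\cosh sr}{\sinh r}\,\frac{\sin\tau r}{r}\,dr.
\end{align*}
Recall that $|m|=e^{-\Im h}$. The first formula shows that $|m|=1$ on $\R$. It also gives (1), since
\[
|\Im h(z)|\le|a|^{1/2}\int_0^\infty e^{-\kappa_Lr}\frac{\sinh br}{\sinh r}\,dr<\infty,\qquad |s|\le b,\ \ell\ge L.
\]

As $\tau\to\pm\infty$, the Riemann--Lebesgue lemma gives $\Im h\to0$. By Dirichlet's theorem, $\int_0^\infty g(r)r^{-1}\sin\tau r\,dr\to\pm\pi g(0)/2$ for every integrable $g\in C^1([0,\infty))$. As $k(0)=\mu-\nu$, we get $\Re h\to\pm\pi(\mu-\nu)/2$, which proves (2).

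Finally, for $s=-1$ the hyperbolic sines cancel, and (3) follows from
\[
\log|m(\tau-i)|=\int_0^\infty k(r)\cos\tau r\,dr=\int_\nu^\mu\frac{p\,dp}{p^2+\tau^2}=\frac12\log\frac{\tau^2+\mu^2}{\tau^2+\nu^2}.\qedhere
\]
\end{proof}

The second lemma does not involve the potential.

\begin{lemma}\label{lem:free}
Let $q=(q_\ell)$ be a uniformly bounded family of measurable functions on $\R$.
\begin{itemize}
\item[(1)] Suppose that the $q_\ell$ extend to holomorphic, uniformly bounded functions on $|\Im z|<b$, and let $|s|<b$. Then
\begin{align}
|x|^sq(\Lambda)u&=q(\Lambda+is)|x|^su&&\text{if }u,\ |x|^su\in L^2,\label{eq:shiftx}\\
|D|^sq(\Lambda)u&=q(\Lambda-is)|D|^su&&\text{if }u,\ |D|^su\in L^2.\label{eq:shiftD}
\end{align}
\item[(2)] Suppose that each $q_\ell$ has limits at $\pm\infty$, and set $q(\pm\infty)=\sum_\ell q_\ell(\pm\infty)P_\ell$. Then, for $\alpha>0$,
\[
\slim_{t\to\pm\infty}\big(q(\Lambda)-q(\pm\infty)\big)e^{-it|D|^\alpha}=0\quad\text{on }L^2.
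\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $g\in C_0^\infty(\R)$, then $\widehat g$ is entire and decays rapidly in horizontal strips. Moving the contour from $\R$ to $\R+is$ gives
\[
e^{sy}\int_\R e^{iy\tau}q_\ell(\tau)\widehat g(\tau)\,d\tau=\int_\R e^{iy\tau}q_\ell(\tau+is)\widehat g(\tau+is)\,d\tau,
\]
that is, $e^{sy}q_\ell(D_y)g=q_\ell(D_y+is)e^{sy}g$. Approximating in the norm $\norm{(1+e^{sy})g}_{L^2}$, we extend this to all $g$ for which that norm is finite. This is \eqref{eq:shiftx}, component by component. Applying it to $q(-\,\cdot)$ and $\F u$, and using \eqref{eq:flip}, we obtain \eqref{eq:shiftD}.

(2) We treat $t\to+\infty$, the other case being symmetric. The operators are uniformly bounded, so it suffices to test them on a function $u$ such that $\F u$ has a single nonzero component $g\in C_0^\infty(\R)$, of degree $\ell$ say. Put $\phi(y)=e^{\alpha y}$. By \eqref{eq:flip}, the squared norm to be estimated is
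\begin{equation}\label{eq:prop}
\int_\R|q_\ell(\tau)-q_\ell(+\infty)|^2|I_t(\tau)|^2d\tau,\qquad I_t(\tau)=\frac1{\sqrt{2\pi}}\int_\R e^{i(\tau y-t\phi(y))}g(y)\,dy.
\end{equation}
Choose $\delta>0$ with $\phi'\ge2\delta$ on the support of $g$. For $\tau\le\delta t$ we have $t\phi'-\tau\ge2\delta t-\tau\ge\delta t$ there, and one integration by parts gives
\[
|I_t(\tau)|\le\int\Big|\frac{d}{dy}\,\frac{g}{t\phi'-\tau}\Big|\,dy\le\frac{C}{2\delta t-\tau}.
\]
Thus the region $\tau\le\delta t$ contributes $O(1/t)$ to \eqref{eq:prop}. By Plancherel's theorem, the rest is at most $\norm{g}_{L^2}^2\sup_{\tau>\delta t}|q_\ell(\tau)-q_\ell(+\infty)|^2$, which also tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We introduce the unitary operators
\[
W=m(\Lambda),\qquad c_\pm=\sum_\ell e^{\pm i\pi(\mu_\ell-\nu_\ell)/2}P_\ell
\]
on $L^2$. The operators $c_\pm$ commute with functions of $|D|$, so they are also unitary on $\dot H^s$. We proceed in three steps.

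\emph{Step 1: $W$ on Sobolev spaces.} Let $|s|<s_*$. By Lemma \ref{lem:symbol}\,(1) and \eqref{eq:shiftD}, the operators $W$ and $W^{-1}=(1/m)(\Lambda)$ preserve $L^2\cap\dot H^s$ and extend to mutually inverse bounded operators on $\dot H^s$. Moreover,
\[
|D|^s(W-c_\pm)e^{-it|D|^\alpha}u=\big(m(\Lambda-is)-c_\pm\big)e^{-it|D|^\alpha}|D|^su,\qquad u\in\dot H^s.
\]
Lemma \ref{lem:symbol}\,(2) and Lemma \ref{lem:free}\,(2), with $q=m(\,\cdot-is)$, now give
\begin{equation}\label{eq:key}
\slim_{t\to\pm\infty}(W-c_\pm)e^{-it|D|^\alpha}=0\quad\text{on }\dot H^s,\qquad\alpha>0.
\end{equation}

\emph{Step 2: $W$ conjugates $H_0$ to $H_a$.} Since $a>a_*$, we have $s_*>1$, so $WH^1=H^1$ by Step 1. Let $u\in H^1$ and $w=|x|^{-1}u$. Then $|x|^{-1}Wu=m(\Lambda-i)w$ by \eqref{eq:shiftx}. Hence \eqref{eq:form} and Lemma \ref{lem:symbol}\,(3) yield
\[
Q_a(Wu)=\sum_j\int_\R(\tau^2+\nu_{\ell_j}^2)\,|m_{\ell_j}(\tau-i)|^2\,|\widehat{w_j}(\tau)|^2d\tau=Q_0(u).
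\]
A closed form determines its operator, and therefore
\begin{equation}\label{eq:conj}
H_a=WH_0W^{-1}.
\end{equation}

\emph{Step 3: The limits.} In case (ii), we let $W$ and $c_\pm$ act on both components. In either case, \eqref{eq:conj} gives $G_a(t)=WG_0(t)W^{-1}$, and $G_0(t)$ is unitary on $\X$. By Step 1, $G_a(t)$ extends to a uniformly bounded group on $\X$.

We claim that there are unitary operators $C_\pm$ on $\X$, commuting with $G_0(t)$, such that
\begin{equation}\label{eq:claim}
\slim_{t\to\pm\infty}(W-C_\pm)G_0(t)=0\quad\text{on }\X.
\end{equation}
In case (i), this is \eqref{eq:key} with $\alpha=2$ and $C_\pm=c_\pm$. In case (ii), $\X$ is the orthogonal sum of the subspaces
\[
\X_\pm=\{(g,\mp i|D|g)\ |\ g\in\dot H^s\},
\]
and $S_0(t)$ acts on $\X_\pm$ as $e^{\mp it|D|}$ in both components. Define $C_\pm$ to be $c_\pm$ on $\X_+$ and $c_\mp$ on $\X_-$. Then \eqref{eq:claim} is \eqref{eq:key} with $\alpha=1$, used in $\dot H^s$ and in $\dot H^{s-1}$.

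It remains to observe that
\begin{align*}
G_0(-t)G_a(t)-C_\pm W^{-1}&=G_0(-t)\,(W-C_\pm)G_0(t)\,W^{-1},\\
G_a(-t)G_0(t)-WC_\pm^{-1}&=-G_a(-t)\,(W-C_\pm)G_0(t)\,C_\pm^{-1}.
\end{align*}
By \eqref{eq:claim}, both right-hand sides tend strongly to zero as $t\to\pm\infty$. The last assertion of the theorem holds with $f_\pm=C_\pm W^{-1}f$, and $f_\pm$ is unique because $G_0(t)$ is isometric.
\end{proof}

\begin{remark}\label{rem:main}
We record two comments.
\begin{itemize}
\item[(1)] By \eqref{eq:conj}, $\norm{|D_a|^su}_{L^2}=\norm{W^{-1}u}_{\dot H^s}$, which is comparable to $\norm{u}_{\dot H^s}$ for $|s|<s_*$. This is the norm equivalence quoted in \cite[Lemma 2.1]{Miz}. In particular, our extension of $G_a(t)$ to $\X$ is the one used there. The isometry and intertwining properties of the wave operators are visible from the formula $WC_\pm^{-1}$.
\item[(2)] Gauss's integral for $\Gamma'/\Gamma$ shows that
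\[
m_\ell(z)=\frac{\Gamma(\frac{\mu_\ell+1+iz}2)\,\Gamma(\frac{\nu_\ell+1-iz}2)}{\Gamma(\frac{\mu_\ell+1-iz}2)\,\Gamma(\frac{\nu_\ell+1+iz}2)},
\]
the symbol known from \cite{PST,BDG}. The proof makes no use of this identity.
\end{itemize}
\end{remark}

\subsection{Critical case}
\label{sec:crit}
Now let $a=a_*$, so that $\kappa_0=0$ and $\kappa_1=\sqrt{n-1}$. Set $P^\perp=I-P_0$, and let
\[
Uu(r)=\big(|\mathbb S^{n-1}|/2\pi\big)^{1/2}r^{(n-2)/2}u(r),
\]
which is unitary from $L^2_{\rm rad}(\R^n)$ to $L^2_{\rm rad}(\R^2)$. We write $G_{0,\R^2}(t)$ for the free Schr\"odinger or wave group in the plane.

\begin{theorem}\label{thm:crit}
Let $a=a_*$.
\begin{itemize}
\item[(1)] The conclusions of Theorem \ref{thm:main} hold with $s_*=1$.
\item[(2)] They hold on $P^\perp\X$ with $s_*$ replaced by $\min\{n/2,\,1+\sqrt{n-1}\}$.
\item[(3)] Let $-1<s\le1$ in case {\rm(i)} and $0<s\le1$ in case {\rm(ii)}. For each $f\in\X$ there are $f_\pm\in P^\perp\X$ with
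\[
\lim_{t\to\pm\infty}\norm{G_a(t)f-U^*G_{0,\R^2}(t)UP_0f-G_0(t)f_\pm}_\X=0.
\]
\end{itemize}
\end{theorem}

Parts (2) and (3) contain \cite[Theorem 2.7]{Miz}. For $s=1$, the two radial terms in (3) are understood in the completion with respect to the weaker norm $Q_a^{1/2}$; they cancel exactly. Part (1) shows that the radial part also scatters to an $n$-dimensional free solution when $|s|<1$ (when $0<s<1$ for the wave equation). For the Schr\"odinger equation in $L^2$ this is known, see \cite{BDG,IM}.

\begin{proof}
Subcriticality entered the proof of Theorem \ref{thm:main} only through \eqref{eq:conj}. We extend that identity by letting $a'\downarrow a$. The closed non-negative forms $Q_{a'}$ have the common domain $H^1$. They decrease to the restriction of $Q_a$ to $H^1$, which is closable and whose closure is the form of $H_a$. By the monotone convergence theorem for forms \cite[Theorem VIII.3.11]{Kato}, this implies $(H_{a'}+1)^{-1}\to(H_a+1)^{-1}$ strongly. On the other hand, the symbols \eqref{eq:m} for $a'$ converge pointwise on $\R$ to those for $a$. So the corresponding unitary operators $W$ and their inverses converge strongly, and \eqref{eq:conj} holds for $a=a_*$.

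Steps 1 and 3 now prove (1). On the range of $P^\perp$ only the symbols with $\ell\ge1$ occur. The same steps, with $L=1$ in Lemma \ref{lem:symbol}\,(1), therefore prove (2).

For radial $u\in C_0^\infty(\R^n\setminus\{0\})$, formula \eqref{eq:form} with $\nu_0=0$ reads $Q_a(u)=\norm{\nabla Uu}_{L^2(\R^2)}^2$. Recall that $C_0^\infty(\R^d\setminus\{0\})$ is dense in $H^1(\R^d)$ for $d\ge2$. Hence these functions $u$ and their images $Uu$ are cores for the radial parts of the two forms, and $H_aP_0=U^*(-\Delta_{\R^2})UP_0$. It follows that
\[
G_a(t)P_0=U^*G_{0,\R^2}(t)UP_0.
\]
This identity extends by continuity to data in $\X$, since $\norm{|D_a|^su}_{L^2}\le C\norm{u}_{\dot H^s}$ for $-1<s\le1$. (For $|s|<1$ argue as in Remark \ref{rem:main}\,(1), and for $s=1$ use $Q_a\le Q_0$.) Thus (3) is (2) applied to $P^\perp f$.
\end{proof}

\section{Wave operators on abstract Sobolev spaces}
\label{sec:abs}
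For potentials without scaling symmetry, \cite[Theorem 3.2]{Miz} gives a criterion which extends that of \cite{Miz2}. Its proof uses spectral cutoffs, polynomial approximation and a contour integral. We show that one resolvent identity is enough.

For a self-adjoint operator $A$ on a Hilbert space $\cH$, let $\cH_A^s$ be the Sobolev space with norm $\norm{(1+A^2)^{s/4}u}$, and let $E_A$ be the spectral measure. Consider two self-adjoint operators $A,B$, two families $U_A(t),U_B(t)$ of unitary operators and a number $s\in\R$, subject to the following conditions:
\begin{itemize}
\item[(H1)] $\cH_A^s=\cH_B^s=:\cH^s$, with equivalent norms.
\item[(H2)] For some $r\in\R$, some integer $N\ge1$ and some $z$ in both resolvent sets, the operators $R_A=(A-z)^{-N}$ and $R_B=(B-z)^{-N}$ have a difference $K=R_B-R_A$ which is compact from $\cH_A^r$ to $\cH^s$.
\item[(H3)] $U_A(t)$ commutes with $A$, and $U_B(t)$ commutes with $B$.
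\item[(H4)] $U_B(t)P_{\rm ac}(B)\to0$ weakly on $\cH$ as $t\to\pm\infty$, where $P_{\rm ac}(B)$ is the projection onto the absolutely continuous subspace of $B$.
\end{itemize}

\begin{theorem}\label{thm:abs}
Assume {\rm(H1)--(H4)}. If $\Omega(t)=U_A(t)^*U_B(t)P_{\rm ac}(B)$ converges strongly on $\cH$ as $t\to\pm\infty$, then it converges strongly on $\cH^s$.

Suppose in addition that $s>0$, that $A,B$ are non-negative and injective, and that the norms $\norm{A^{s/2}u}$ and $\norm{B^{s/2}u}$ are equivalent. Then $\Omega(t)$ also converges strongly on the completion $\dot\cH^s$ of $\cH^s$ in these norms.
\end{theorem}

\begin{proof}
By (H1) and (H3), $\Omega(t)$ is uniformly bounded on $\cH^s$, so it suffices to prove convergence on a dense subspace. If $s\le0$, then $\cH$ is such a subspace. Let $s>0$.

We first note that $K$ is compact on $\cH^s$. Put $\rho=\max\{0,s-2N\}<s$. By interpolation $\cH_A^\rho=\cH_B^\rho$, so $K$ is bounded from $\cH_A^\rho$ to $\cH^s$. Hence $K$ is the norm limit on $\cH^s$, as $L\to\infty$, of the operators $KE_A([-L,L])$, which are compact by (H2).

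For $v\in\cH^s$, (H3) gives
\[
\Omega(t)R_Bv=R_A\Omega(t)v+U_A(t)^*KU_B(t)P_{\rm ac}(B)v.
\]
The last term tends to zero in $\cH^s$, because $U_B(t)P_{\rm ac}(B)v$ is bounded in $\cH^s$ and tends weakly to zero. Since $R_A$ gains $2N$ orders in the scale of $A$, induction on $k\ge0$ shows that $\Omega(t)R_B^kv$ converges in $\cH_A^{\min\{s,2Nk\}}$ for all $v\in\cH^s$. Choosing $2Nk\ge s$, we obtain convergence in $\cH^s$ on the dense subspace $R_B^k\cH^s$.

Under the additional assumptions, $\Omega(t)$ is uniformly bounded on $\dot\cH^s$, in which $\cH^s$ is densely and continuously embedded. The second assertion follows.
\end{proof}

\end{document}
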